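# Sharp Finite Size Thresholds for Nonlinear Absolute Instability in the Subcritical Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a perturbation must be to trigger the nonlinear absolute instability of the real subcritical Ginzburg-Landau equation, with group velocity $c$, in a system of large size $L$. When the trivial state is linearly convectively unstable, the critical amplitude is asymptotic to $CL^{1/2}e^{-\kappa L}$, or to $CL^3e^{-cL/2}$ at the linear absolute threshold. The constants are identified for a large class of perturbations and in every $L^p$ norm. We also obtain the laws at and below the bifurcation point. Finally, we give the nonlinear stability analysis of the middle branch. The linear criterion fails near both of its ends, and the whole branch is stabilized against all bounded perturbations if and only if $c$ is at least the cubic coefficient $v$.

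## 1 Introduction

In open flows, and in other pattern forming systems with a group velocity, a growing disturbance may either leave the system or spread against the flow. This is the distinction between convective and absolute instability [2]. For subcritical bifurcations it is a nonlinear one. Chomaz [3] and Couairon and Chomaz [4] showed that a self-sustained state, the nonlinear global mode, exists once the front invading the basic state is faster than the flow. This may happen while the basic state is still linearly stable in every finite system. The mode then has to be triggered by a finite perturbation.

Colet, Walgraef and San Miguel [1] observed numerically that the triggering fails when the system is too short, so that finite size suppresses the absolute instability. Chomaz and Couairon [5] related such transitions to transient growth, which makes the required amplitude fall exponentially with $L$ in the convective regime. Sandstede and Scheel [6] proved, for a cubic model, that the distance from the trivial state to its basin boundary is exponentially small in $L$. Later work has described steady states in long systems, with a small forcing at the inlet [7] or near the absolute threshold [8]. To our knowledge, no asymptotic equivalent of the critical amplitude has been obtained.

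Our first aim is to obtain it. In the convective regime we prove that a small perturbation triggers the global mode when its *linear* response at the outlet exceeds a constant $K_*$, and that it decays when the response stays below $K_*$. The constant comes from an ordinary differential equation which does not involve $L$. This gives the exponent, the power of $L$, the prefactor and the most dangerous shape. We also treat the regimes in which the trivial state is neutral or stable.

Our second aim concerns the middle branch of steady states. In [1] its convective stabilization was predicted by linear theory and tested numerically. Nonlinear terms were expected to matter only below the Maxwell point, and only quantitatively. We prove a global stability result, and find that nonlinear terms change the diagram qualitatively, on both sides of that point.

Section 2 presents the model and the known results that we use. Section 3 deals with the trivial state and section 4 with the middle branch. Section 5 contains the conclusions.

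## 2 The Subcritical Ginzburg-Landau Equation in a Finite System

We consider the deterministic model of [1], with $v>0$ and $c>0$:

$$A_t+cA_x=A_{xx}+f(A),\qquad f(A)=\epsilon A+vA^3-A^5, \tag{1}$$

$$A(0,t)=A_{\rm in},\qquad A_x(L,t)=0. \tag{2}$$

Here $A_{\rm in}$ is the uniform state under study. With $\Delta=\sqrt{v^2+4\epsilon}$, the bifurcating states are given by $R_\pm^2=(v\pm\Delta)/2$. For $-v^2/4<\epsilon<3v^2/4$, the state $R_+$ invades $0$ with velocity [9]

$$c_f=(2\Delta-v)/\sqrt3 .$$

The slope of this front, as a function of its amplitude, is $Q_f(A)=A(R_+^2-A^2)/\sqrt3$, and $Q_f'+f/Q_f=c_f$.

Initial data are always bounded. The comparison principle holds, and every solution converges uniformly to a steady state [10]. We say that a solution *decays* if it converges to $A_{\rm in}$. For $1\le p\le\infty$, the *critical amplitude* $r_p(L)$ is the supremum of the $r$ such that all solutions with $\|A(\cdot,0)-A_{\rm in}\|_{L^p}<r$ decay.

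To treat both branches together we also consider

$$u_t+cu_x=u_{xx}+F(u),\qquad u(0,t)=u_x(L,t)=0, \tag{3}$$

whose steady states solve

$$U''-cU'+F(U)=0. \tag{4}$$

We call $F\in C^2[0,b]$ *monostable* if $F(0)=F(b)=0$, $F>0$ on $(0,b)$, and $\mu:=F'(0)>0>F'(b)$. It is then known [11,12] that (4) has an increasing solution joining $0$ to $b$ if and only if $c\ge c_*$, where

$$c_*=\inf_P\ \sup_{0<u<b}\Big(P'+\frac FP\Big)\ \ge\ 2\sqrt\mu . \tag{5}$$

The infimum runs over $P\in C^1[0,b]$ with $P(0)=0<P'(0)$ and $P>0$ on $(0,b)$. For $0<\epsilon<3v^2/4$, $f$ is monostable on $[0,R_+]$, with $\mu=\epsilon$ and $c_*=c_f>2\sqrt\epsilon$.

Let $U_\alpha(z)$ be the solution of (4) with $U_\alpha(0)=\alpha$ and $U_\alpha'(0)=0$. The next lemma is of the type introduced in [12].

**Lemma 1.** *Suppose that $F$ is monostable and $0<c<c_*$, or that $F=f$, $\epsilon\le0$, $b=R_+$ and $0<c<c_f$. For every $\alpha_1<b$ close enough to $b$ there is an $\ell$ with the following property. If $L\ge\ell$, and a solution $u\ge0$ of (3) satisfies $u\ge\alpha_1$ on $[L-\ell,L]$ at some time, then its limit is at least $\alpha_1$ on $[\ell,L]$.*

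*Proof.* Follow backwards the branch $U'=P(U)>0$ of the stable manifold of $(b,0)$. We claim that it reaches $U=0$ with $P>0$.

In the monostable case it cannot meet the axis $U'=0$ in $0<U<b$, where $U''<0$. Nor can it tend to the origin, since $c<c_*$.

In the second case, comparison of the slopes at the saddle gives $P>Q_f$ near $b$. Moreover
$$(P-Q_f)'=c-c_f+f\,(P-Q_f)/(PQ_f).$$
This is negative at any contact, so $P>Q_f$ on $(0,b)$. It is also negative near $U=0$, where $\max(f,0)/Q_f\to0$. Hence $P(0)>0$.

By continuity, for $\alpha_1$ near $b$, $U_{\alpha_1}$ increases from $0$ to $\alpha_1$ on some interval $[-\ell,0]$. For $\ell\le y\le L$, let $V_y(x)=U_{\alpha_1}(x-y)$ on $[y-\ell,y]$, extended by $0$ on the left and by $\alpha_1$ on the right. Each $V_y$ is a steady subsolution, so the limit $G$ of $u$ satisfies $G\ge V_L$.

If $G\ge V_y$ and $y>\ell$, the strong maximum principle and Hopf's lemma give $G>V_y$ on $[y-\ell,L]$. We may therefore decrease $y$ down to $\ell$. ∎

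We fix such an $\alpha_1$, as close to $b$ as we wish. When the conclusion of Lemma 1 holds, we say that the solution *triggers the global mode*.

## 3 Finite Size Thresholds of the Trivial Steady State

### 3.1 Analytical Results

For $A_{\rm in}=0$, all solutions decay beyond the front velocity, where there is no global mode [4]. If $\epsilon>c^2/4$, long systems are linearly unstable. The threshold problem therefore arises for

$$0<c<c_f,\qquad \epsilon\le c^2/4. \tag{6}$$

We begin with a general monostable $F$ and $2\sqrt\mu\le c<c_*$. Put

$$s=\sqrt{c^2-4\mu},\qquad \kappa=\frac{c-s}2,\qquad\lambda=\frac{c+s}2,\qquad N(u)=F(u)-\mu u,$$

and, for $z\le0\le y$,

$$\omega(z)=\frac{e^{\kappa z}}s,\qquad m(y)=\frac{e^{-\kappa y}-e^{-\lambda y}}s\qquad(s>0),$$

$$\omega(z)=|z|e^{\kappa z},\qquad m(y)=ye^{-\kappa y}\qquad(s=0).$$

The functions $U_\alpha(x-L)$ are steady boundary layers attached to the outlet. Their upstream tails cannot be arbitrarily large.

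**Lemma 2.** *There is an $\alpha_*\in(0,b)$ such that, for $0<\alpha<b$, $U_\alpha$ is positive on $(-\infty,0]$ exactly when $\alpha\le\alpha_*$. In that case it is increasing, and*

$$K(\alpha):=\lim_{z\to-\infty}\frac{U_\alpha(z)}{\omega(z)}=\lambda\alpha-\int_{-\infty}^0e^{-\kappa z}N(U_\alpha)\,dz. \tag{7}$$

*The maximum $K_*$ of $K$ on $(0,\alpha_*]$ is attained and is positive.*

Let $\vartheta(\tau)=2\pi^2\sum_{j\ge1}(-1)^{j+1}j^2e^{-j^2\pi^2\tau}$ and $\vartheta_*=\max_{\tau>0}\vartheta$. Define

$$I_c(L)=\begin{cases}2\sqrt\pi\,K_*\,s^{-5/2}\,L^{1/2}e^{-\kappa L},& s>0,\\[2pt] (K_*/\vartheta_*)\,L^3e^{-cL/2},& s=0.\end{cases}\tag{8}$$

**Theorem 1.** *Let $F$ be monostable and $2\sqrt\mu\le c<c_*$. Consider (3) with data $I_c(L)\phi_L$, where, for some fixed $C$ and $n$,*

$$0\le\phi_L\le CL^n,\qquad\int_0^L(1+y)^2e^{-\kappa y}\phi_L\,dy\le C. \tag{9}$$

*Put $J_L=\int_0^Lm\phi_L\,dy$. For all large $L$, the solution decays if $\limsup J_L<1$, and it triggers the global mode if $\liminf J_L>1$.*

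To leading order, the outcome thus depends on a single number, the integral of the perturbation against $m$.

**Theorem 2.** *Let $A_{\rm in}=0$ and assume (6). As $L\to\infty$:*

*(a) If $\epsilon>0$, then $r_p(L)\sim I_c(L)/\|m\|_{L^{p'}(0,\infty)}$, where $1/p+1/p'=1$. In particular,*
$$r_\infty\sim\epsilon\,I_c(L),\qquad r_2\sim\sqrt{2\epsilon c}\;I_c(L).$$

*(b) If $\epsilon=0$, then $r_\infty(L)\sim\sqrt{c/(2vL)}$.*

*(c) If $\epsilon<0$, then, with $\mu=f'(R_-)=2R_-^2\Delta$,*
$$r_\infty(L)=R_-+\exp\Big[-\frac{\mu L}{c+2\sqrt\mu}+o(L)\Big].$$

### 3.2 The Linearly Convective Regime

*Proof of Lemma 2.* Followed backwards, $U_\alpha$ decreases as long as it is positive. It therefore either crosses zero transversally or tends to zero. Crossing is an open condition, and it occurs for $\alpha$ near $b$ by the proof of Lemma 1. If it occurs for one $\alpha$, it occurs for all larger ones, because orbits do not intersect.

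The origin is an unstable node, so (4) has a solution with $U\sim\omega$ at $-\infty$. This orbit lies below the stable manifold of $(b,0)$, and hence reaches $U'=0$ at some $\alpha<b$. Thus $\alpha_*$ exists, and the limit in (7) equals $1$ along a translate of one layer. That layer has $K>0$.

The segment $\{(\alpha,0):0\le\alpha\le\alpha_*\}$ is a compact subset of the backward basin of the origin. Hence $U_\alpha\le Ce^{3\kappa z/4}$ uniformly in $\alpha$. The integral in (7) therefore converges, is continuous in $\alpha$, and vanishes at $\alpha=0$. Finally, $Y=e^{-\kappa z}U_\alpha$ satisfies
$$(Y'-sY)'=-e^{-\kappa z}N(U_\alpha),\qquad (Y'-sY)(0)=-\lambda\alpha .$$
So $Y'-sY$ tends, as $z\to-\infty$, to minus the right side of (7). This gives (7) both for $s>0$ and for $s=0$. ∎

*Proof of Theorem 1.* Write $z=x-L$ and $\mathcal L=\partial_t+c\partial_x-\partial_x^2-\mu$. The data tend uniformly to zero, so $0\le u\le b$ for large $L$. On this range $|N(u)|\le C_Fu^2$. Fix $\gamma\in(\kappa,3\kappa/2)$, with $\gamma<\lambda$ if $s>0$.

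**Step 1: the linear response.** We construct $w\ge0$ with $\mathcal Lw=0$, $w(0,t)=0$ and the same data as $u$, such that, uniformly in $t>0$,

$$w=k_L(t)\,\omega(z)+O\big(L^{-1/2}(1+|z|)^2e^{\kappa z}\big)\qquad(-L/4\le z\le0), \tag{10}$$

$$w\le Be^{\gamma z/2}\qquad(-L\le z\le0). \tag{11}$$

Here $B$ does not depend on $L$, and

$$k_L(0)=0,\qquad\sup_t|k_L'|\to0,\qquad\sup_tk_L=K_*J_L+o(1). \tag{12}$$

Put $w=e^{\kappa x}W$, so that $W_t+sW_x=W_{xx}$.

If $s>0$, solve this equation on the half-line, extending the data by zero. With $g(\xi,t)=(4\pi t)^{-1/2}e^{-(\xi-st)^2/4t}$,

$$W=I_c\int_0^L\big[e^{-\kappa y}g(x-y,t)-e^{-\lambda y}g(x+y,t)\big]\phi_L(y)\,dy .$$

Treating $t\le\xi/2s$ and $t\ge\xi/2s$ separately gives $|g_\xi|+|g_t|\le C/\xi$ for $\xi\ge1$. It also gives $\sup_tg(L,t)\sim(s/4\pi L)^{1/2}$.

The range $y>L/2$ contributes $O(L^ne^{-\kappa L/2})$ to the integral. For $y\le L/2$ and $x\ge3L/4$,
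$$g(x\pm y,t)=g(L,t)+O\big((|z|+y)/L\big).$$
By (9), the integral equals $sJ_Lg(L,t)+O((1+|z|)/L)$. Hence (10) and (12) hold with
$$k_L=K_*J_L(4\pi L/s)^{1/2}g(L,t).$$

If $s=0$, impose $W=0$ at $x=L$ as well. The heat kernel is then $L^{-1}\Gamma(x/L,y/L,t/L^2)$, where
$$\Gamma(X,Y,\tau)=2\sum_{j\ge1}\sin (j\pi X)\sin (j\pi Y)\,e^{-j^2\pi^2\tau}.$$
On $[\frac34,1]\times[0,\frac12]\times(0,\infty)$ all derivatives of $\Gamma$ are bounded. This follows from the method of images for $\tau\le1$ and from the series for $\tau\ge1$.

Thus $\Gamma=(1-X)YH$, where $H$ has bounded derivatives and $H(1,0,\tau)=\vartheta(\tau)$. Splitting the integral at $y=L/2$ again gives
$$W=I_cL^{-3}|z|\big[J_L\vartheta(t/L^2)+O((1+|z|)/L)\big]+O(I_cL^ne^{-\kappa L/2}).$$
Hence (10) and (12) hold with $k_L=K_*J_L\vartheta(t/L^2)/\vartheta_*$.

In both cases (10) implies (11) for $z\ge-L/4$, since $\gamma/2<\kappa$. For $z\le-L/4$, the maximum principle for $W$ gives $w\le CL^{n+3}e^{\kappa z}$, which also implies (11).

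To control the nonlinear terms we use the barrier
$$\psi=e^{\gamma z}\quad(s>0),\qquad\psi=2e^{\kappa z}-e^{\gamma z}\quad(s=0).$$
For $z\le0$ it satisfies

$$e^{\gamma z}\le\psi\le2e^{\kappa z},\qquad\mathcal L\psi=k_0e^{\gamma z},\qquad k_0=(\gamma-\kappa)|\lambda-\gamma|>0, \tag{13}$$

and $\psi/\omega\to0$ as $z\to-\infty$.

**Step 2: decay.** Suppose that $\sup_tk_L\le K<K_*$. Let $U=U_{\alpha_0}$ be a layer with $K(\alpha_0)=K_*$.

Take $D_0$ large and $M=e^{\kappa D_0/2}$. For $z\le-D_0$, (11) and (13) give
$$C_F(w+M\psi)^2\le Me^{\gamma z}\big[2C_FB^2/M+8C_Fe^{(\gamma-3\kappa/2)D_0}\big].$$
We fix $D_0$, independently of $L$, so large that three conditions hold:

- the bracket is less than $k_0$;
- $w+M\psi<\alpha_0$ for $z\le-D_0$;
- $M\psi(-D_0)\ge U(-D_0)$.

The last one can be met because $\gamma-\kappa/2<\kappa$. By the first two, $w+M\psi$ is a supersolution of the nonlinear equation for $z\le-D_0$.

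Next fix $D>D_0$ such that $K\omega(-D)+M\psi(-D)<U(-D)$. By (10), for large $L$,

$$w+M\psi<U\quad\text{at }z=-D,\ \text{for all }t. \tag{14}$$

For large $L$ and small $t$ we have $u<U$ on $[-D,0]$. Suppose that $u$ first touches $U$ on this interval at time $T$. Until then, $u\le M\psi$ at $z=-D_0$, and comparison gives $u\le w+M\psi$ on $[-L,-D_0]$. By (14) the contact is not at $z=-D$. The strong maximum principle excludes an interior contact, and Hopf's lemma excludes one at $z=0$.

So there is no contact, and $u\le\alpha_0\le\alpha_*$ everywhere and for all times. A nonzero limit of $u$ would equal $U_\alpha(x-L)$ with $0<\alpha\le\alpha_*$. By Lemma 2 this does not vanish at $x=0$. Hence $u$ decays.

**Step 3: triggering.** Suppose that $k_L(t_L)\ge K>K_*$. By (12), $t_L\to\infty$.

Now take $M>\max(B,\,C_FB^2/k_0,\,B^2/4b)$. By (11) and (13), $(w-M\psi)_+$ is at most $b$ and vanishes near $z=0$. Where it is positive,
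$$\mathcal L(w-M\psi)=-Mk_0e^{\gamma z}\le-C_Fw^2\le N(w-M\psi).$$
It is therefore a subsolution, and $u\ge(w-M\psi)_+$.

By parabolic estimates, every subsequence of $u(L+z,t_L+\tau)$ has a further subsequence converging locally uniformly. The limit $u_\infty\le b$ is a solution on $(-\infty,0]\times\mathbb R$, with a Neumann condition at $z=0$. By (10) and (12),
$$u_\infty(z,\tau)\ge\underline V(z):=(K\omega-M\psi)_+\qquad\text{for all }\tau .$$
Since $K\omega\le Be^{\gamma z/2}$, the computation above shows that $\underline V$ is a steady subsolution.

The solution starting from $\underline V$ increases to a positive steady state $V\le b$ with $V'(0)=0$. Comparing from arbitrarily early times gives $u_\infty\ge V$.

If $V(0)<b$, then $V$ is one of the layers of Lemma 2, and $\lim V/\omega\le K_*$. But $V\ge\underline V$ gives $\liminf V/\omega\ge K>K_*$. Therefore $V\equiv b$ and $u_\infty\equiv b$. For large $L$, Lemma 1 applies at time $t_L$. ∎

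*Proof of Theorem 2(a).* Choose a bounded, compactly supported $\phi\ge0$ with $\|\phi\|_p=1$ and $\int m\phi$ arbitrarily close to $\|m\|_{p'}$. Theorem 1, applied to multiples of $\phi$, gives the upper bound on $r_p$.

For the lower bound, let $S(t)$ be the semigroup of $u_t+cu_x=u_{xx}$ with the boundary conditions of (3). Integration by parts shows that it is a contraction in every $L^p$. The substitution $u=e^{cx/2-c^2t/4}\tilde u$ bounds its kernel by $e^{c(x-y)/2}$ times the Neumann heat kernel. The kernel is thus at most $Ct^{-1/2}$ for $t\le1\le L$.

With $\Lambda=\sup f'$, the perturbation $u=A-A_{\rm in}$ satisfies
$$|u(\cdot,1/L)|\le\bar u_0:=e^{\Lambda/L}S(1/L)|u(\cdot,0)| .$$
Suppose that $\|u(\cdot,0)\|_p\le\beta I_c/\|m\|_{p'}$ with $\beta<1$. Then $\phi_L=\bar u_0/I_c$ is $O(L^{1/2})$ pointwise, by interpolation. By Hölder's inequality it satisfies (9) and $J_L\le\beta e^{\Lambda/L}$.

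Since $f$ is odd, the solutions with data $\pm\bar u_0$ both decay, and $u$ lies between them. Finally, $\|m\|_1=1/\mu$ and $\|m\|_2^2=1/(2\mu c)$. ∎

### 3.3 The Neutral and Linearly Stable Regimes

By comparison and symmetry, $r_\infty$ is the threshold for constant data $A(x,0)=a>0$. Let $h'=f(h)$ and $h(0)=a$. Then $0\le A\le h$.

*Proof of Theorem 2(b).* Let $a^2=\beta c/(2vL)$.

If $\beta<1$, choose $\nu>0$ with $\beta c<c-\nu$, and put $T=L/(c-\nu)$. On $[0,T]$ we have $h^2\le a^2/(1-2va^2t)\le C/L$. Hence $f(A)\le C'A/L$, and comparison gives
$$A\le a\,e^{C't/L}e^{\nu(x-(c-\nu)t)},\qquad\text{so}\qquad A(x,T)\le C''a\,e^{\nu(x-L)} .$$
For large $L$, the function $C''a\,e^{\nu(x-L)-\nu(c-\nu)(t-T)/2}$ is a supersolution for $t\ge T$. So $A$ decays.

If $\beta>1$, choose $\nu>0$ with $c+\nu<\beta c$. Let $T$ be the time at which $h$ reaches a fixed $\alpha_2\in(\alpha_1,R_+)$. Then $T\sim1/(2va^2)=L/(\beta c)$.

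The difference $d=h-A$ vanishes initially and satisfies $d_t+cd_x-d_{xx}\le3vh^2d$. Up to time $T$, the amplification factor obeys
$$E(t):=\exp\int_0^t3vh^2\,dt'\le\exp\int_a^{\alpha_2}\frac{3v\,dh}{h(v-h^2)}\le CL^{3/2}.$$
Comparison gives
$$d\le R_+E(t)\,e^{\nu(c+\nu)t}\big(e^{-\nu x}+e^{\nu(x-2L)}\big).$$
At $t=T$ the right side is exponentially small on $[L-\ell,L]$. Lemma 1 applies. ∎

*Proof of Theorem 2(c).* Write $\theta=R_-$ and $a=\theta+e^{-\beta L}$. The function $h$ reaches any fixed level in $(\theta,R_+)$ at time $\beta L/\mu+O(1)$.

*Decay for $\beta>\mu/(c+2\sqrt\mu)$.* Choose $0<\sigma<2\sqrt\mu$ with $\beta>\mu/(c+\sigma)$. For the equation $\Psi''+\sigma\Psi'+f(\Psi)=0$, the unstable manifold of the origin is increasing while $\Psi<\theta$. It crosses $\theta$ with positive slope, because $(\theta,0)$ is a focus.

We thus have an increasing solution on $(-\infty,0]$ with $\Psi(-\infty)=0$, $\theta<\Psi(0)<R_+$, and $\Psi(-y_0)<\theta$ for some $y_0$. Put $T=(L+y_0)/(c+\sigma)$. For large $L$, $A\le h<\Psi(0)$ on $[0,T]$.

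Comparison in the region $0\le x\le\min(L,(c+\sigma)t)$ gives $A\le\Psi(x-(c+\sigma)t)$. Hence $A(\cdot,T)\le\Psi(-y_0)<\theta$, and $A$ decays.

*Triggering for $0<\beta<\mu/(c+2\sqrt\mu)$.* Choose $\eta>0$ so small that, with $\sigma=2\sqrt\mu+3\eta$, we have $\beta(c+\sigma)<\mu-\eta$. For $k>0$, the function $P_0=kA(\theta^2-A^2)$ satisfies

$$-P_0'-\frac f{P_0}=\frac{R_+^2}k-k\theta^2+\Big(3k-\frac1k\Big)A^2. \tag{15}$$

Take $k^2=\Delta/2\theta^2$. This exceeds $1$, since $c_f>0$ means $\Delta>v/2$. The right side of (15) is then at most its value $2\sqrt\mu$ at $A=\theta$.

Put $P=P_0+\eta(\theta-A)$. Define $\Phi$ by $\Phi'=P(\Phi)$ for $y>0$, and $\Phi=0$ for $y\le0$. It increases to $\theta$, it is concave for large $y$, and
$$-\Phi''\le(2\sqrt\mu+\eta)\Phi'+f(\Phi)\qquad(y>0).$$

Let $X(x)=x$ for $x\le L-1/\eta$, continued as a $C^1$ function with $X''=-\eta$, so that $X'(L)=0$. Set
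$$\underline A=(1+q(t))\,\Phi\big(X(x)-(c+\sigma)t\big),\qquad q=\theta^{-1}e^{-\beta L+(\mu-\eta)t}.$$
We use $\underline A$ up to the time $T$ at which $q$ reaches a small constant $\rho$. By the choice of $\eta$, $L-(c+\sigma)T\to\infty$. For large $L$, therefore, $\Phi''\le0$ wherever $X'\ne1$. It follows that, where $\Phi>0$,

$$\begin{aligned}\underline A_t+c\underline A_x-\underline A_{xx}-f(\underline A)&\le q'\Phi+(1+q)\big[f(\Phi)-\eta\Phi'\big]-f((1+q)\Phi)\\&\le-\eta P(\Phi)+q\big[(\mu-\eta)\Phi+f(\Phi)-\Phi f'(\Phi)+O(q)\big].\end{aligned}$$

At $\Phi=\theta$ the last bracket equals $-\eta\theta+O(q)$. Away from $\theta$, $P$ is bounded below by a positive constant. The expression is thus nonpositive if $\rho$ is small enough, independently of $L$.

The corner at $\Phi=0$ is convex, $\underline A$ satisfies both boundary conditions, and $\underline A\le a$ initially. So $A\ge\underline A$. At time $T$ we obtain $A\ge\theta(1+\rho/2)$ on an interval $[L-D_L,L]$, with $D_L\to\infty$.

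Any limit of $A(L+z,T+\tau)$, $\tau>0$, therefore lies above the uniform solution starting from $\theta(1+\rho/2)$, which tends to $R_+$. After a fixed further time, Lemma 1 applies. ∎

### 3.4 Consequences for the Finite Size Effect

Let $0<\epsilon<c^2/4$ in the range (6). Inverting (8) shows that a nonnegative perturbation of fixed shape and small amplitude $a$ triggers the global mode only beyond the size
$$L_c=\kappa^{-1}\big[\ln(1/a)+\tfrac12\ln\ln(1/a)\big]+O(1).$$
The asymptotically optimal perturbation of given energy has the shape $m(x)$, and is located near the inlet.

Theorem 1 also covers, almost surely, the random data $a|\eta_i|$ of [1], viewed as a step function $a\phi$. Their critical amplitude is asymptotic to $I_c(L)/\int m\phi$. It remains random as $L\to\infty$.

For $\epsilon\le0$, the linear decrease of the critical amplitude with $L$ quoted in [1] does not hold. The amplitude decreases as $L^{-1/2}$ at $\epsilon=0$, and it saturates at $R_-$ for $\epsilon<0$.

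The simulation of [1] with $\epsilon=0$, $v=1.5$ and $c=0.5$ used random data of mean $10^{-2}\sqrt{2/\pi}$. Inserting this mean in Theorem 2(b) gives $L_c\approx2600$, against the reported value of about $2000$. This comparison is only indicative, since those data are not constant.

## 4 Nonlinear Stability of the Middle Branch

### 4.1 Analytical Results

Let $-v^2/4<\epsilon<0$ and $A_{\rm in}=\theta=R_-$. Upward and downward perturbations obey (3), with the monostable functions
$$F_\uparrow(u)=f(\theta+u)\ \text{ on }[0,R_+-\theta],\qquad F_\downarrow(u)=-f(\theta-u)\ \text{ on }[0,\theta].$$
Both have $\mu=2\theta^2\Delta=\Delta(v-\Delta)$. Denote their minimal velocities (5) by $c_\uparrow$ and $c_\downarrow$, and put
$$c_N=\max(c_\uparrow,c_\downarrow),\qquad c_{\rm lin}=2\sqrt{\Delta(v-\Delta)} .$$
The linear criterion of [1] predicts convective instability for $c>c_{\rm lin}$.

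**Theorem 3.**

*(a) If $c\ge c_N$, every solution converges to $R_-$, for every $L$. If $c<c_N$ and $L$ is large, some solutions converge to a steady state close to $R_+$ or to $0$ outside an inlet layer of fixed width.*

*(b) $c_\downarrow=(v+2\Delta)/\sqrt3>c_{\rm lin}$ for $\epsilon<-15v^2/64$, and $c_\downarrow=c_{\rm lin}$ otherwise.*

*(c) There is an $\epsilon_1$, with $-0.169<\epsilon_1/v^2<-0.146$, such that $c_\uparrow=c_{\rm lin}$ for $\epsilon<\epsilon_1$ and $c_\uparrow>c_{\rm lin}$ for $\epsilon>\epsilon_1$.*

*(d) $v/\sqrt3<c_N\le v$, with equality only at the Maxwell point $\epsilon=-3v^2/16$. At both ends of the branch, $c_N\to v/\sqrt3$.*

*(e) If $c_{\rm lin}\le c<c_N$, then $r_p(L)\sim I_c(L)/\|m\|_{p'}$. Here $K_*$ is computed from $F_\downarrow$ when $\epsilon<-15v^2/64$, and from $F_\uparrow$ otherwise.*

The whole branch is thus globally stabilized if and only if $c\ge v$. Linear theory predicts convective windows at both ends of the branch for every $c>0$. Nonlinearly, no part of the branch is convective when $c\le v/\sqrt3$.

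For the parameters simulated in [1], $v=1$ and $\epsilon=-0.09$, we show below that
$$0.848<c_N<0.920,\qquad\text{whereas}\quad c_{\rm lin}=0.8. \tag{16}$$
The velocities tested there, $0.55$ and $1$, could not distinguish the two thresholds.

### 4.2 Fronts Invading the Middle Branch

We use two standard comparisons for a monostable $F$. Let $Q(u)$ be the slope of a front of velocity $c\ge c_*$, so that $Q'+F/Q=c$. If $P'+F/P=\Sigma(u)$, then
$$(P-Q)'=\Sigma-c+F\,(P-Q)/(PQ). \tag{17}$$

First take $\Sigma=c$. Then (17) shows that a solution of (4) leaving $U=0$ with positive slope reaches $U=b$ with positive slope.

Second, let $P$ be admissible in (5). Then
$$P(b)=0\ \text{ and }\ P'(0)>\sqrt\mu\quad\Longrightarrow\quad c_*\ge\inf\Sigma. \tag{18}$$
Indeed, suppose that $c=c_*<\inf\Sigma$. The limit $\nu$ of $Q/u$ at $0$ satisfies $\nu+\mu/\nu=c<P'(0)+\mu/P'(0)$, so $\nu<P'(0)$. By (17), $P-Q$ is then positive and increasing. This contradicts $P(b)=Q(b)=0$.

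*Proof of (a).* Let $c\ge c_N$, and consider a nonconstant steady state.

If $A'(0)>0$, it passes $R_+$ with positive slope. Beyond that point $A''=cA'-f(A)>0$, so $A'$ never vanishes.

If $A'(0)<0$, it passes $0$ with negative slope. The function $-A$ solves the same equation. It is convex while it lies in $(0,\theta)$, so it passes $\theta$ with positive slope, and the first case applies to it.

The outlet condition fails in both cases. Hence $R_-$ is the only steady state, and every solution converges to it. For $c<c_N$, apply Lemma 1.

*Proof of (b).* Use the trial function $P_0$ of (15), with $u=\theta-A$. Then $\Sigma$ is the right side of (15), and the slope of $P_0$ at $u=0$ is $2k\theta^2$.

If $\Delta\ge v/4$, the choice $k^2=\Delta/2\theta^2$ gives $k^2\ge1/3$. Hence $\sup\Sigma=c_{\rm lin}$.

If $\Delta<v/4$, take $k^2=1/3$. Then $\Sigma\equiv(v+2\Delta)/\sqrt3$ and $2k\theta^2>\sqrt\mu$, so (5) and (18) give the result. This front belongs to the known exact solutions of the quintic equation [9,13].

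*Proof of (c).* Use $P=k(A-\theta)(R_+^2-A^2)$, with $u=A-\theta$. Then $P'(0)=k\Delta$ and
$$\Sigma=kR_+^2+\Big(2k+\frac1k\Big)\theta A-\Big(3k-\frac1k\Big)A^2,\qquad\Sigma|_{A=\theta}=P'(0)+\frac\mu{P'(0)}. \tag{19}$$

Suppose that $\theta^2\ge3v/14$, that is, $\epsilon\le-33v^2/196$. Take $k^2=2\theta^2/\Delta\ge3/4$. Then $\Sigma$ is concave, and its derivative at $A=\theta$ is $\theta(3/k-4k)\le0$. Hence $\sup\Sigma=c_{\rm lin}$, and $c_\uparrow=c_{\rm lin}$.

Next put $r=R_+/\theta$. This ratio increases with $\epsilon$, and $\epsilon=-v^2r^2/(1+r^2)^2$. For $k^2=(2+r)/(1+3r)$, $\Sigma$ is concave and takes equal values at $\theta$ and $R_+$. The condition $P'(0)>\sqrt\mu$ becomes
$$r^3+2r^2-7r-4>0 .$$
It holds at $r=2.15$, where $\epsilon<-0.146v^2$. There (18) and (19) give $c_\uparrow>c_{\rm lin}$.

For $v=1$ and $\epsilon=-0.09$ we have $r=3$. The same trial function gives $1.2/\sqrt2\le c_\uparrow\le1.3/\sqrt2$, which proves (16).

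To see that the transition is unique, put $A=\theta y$. Then $c_\uparrow/\sqrt\mu$ is the minimal velocity for the function
$$\tfrac12\,y(y^2-1)\Big(1-\frac{y^2-1}{r^2-1}\Big),\qquad1\le y\le r .$$
Both this function and its interval increase with $r$. Restricting the trial functions in (5) shows that $c_\uparrow/\sqrt\mu$ is nondecreasing in $r$.

*Proof of (d).* We have $c_{\rm lin}\le v$, with equality only for $\Delta=v/2$. When $\Delta<v/4$, part (b) gives $c_\downarrow<\sqrt3v/2$. When $\theta^2<3v/14$, the choice $k=\sqrt3/2$ in (19) gives
$$c_\uparrow\le\frac{3v+2\theta^2}{2\sqrt3}<\frac{12v}{7\sqrt3}<v .$$
In all other cases the velocities equal $c_{\rm lin}$. This proves the upper bound.

For the lower bound, use (b) when $\Delta<v/4$. When $v/4\le\Delta\le3v/4$, use $c_{\rm lin}\ge\sqrt3v/2$. When $\Delta>3v/4$, the choice $k^2=1/3$ in (19) satisfies the hypotheses of (18), and gives
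$$\frac{v+4\theta^2}{\sqrt3}\le c_\uparrow\le\frac{R_+^2+5\theta R_+}{\sqrt3}.$$
These bounds, with (b) and (c), also give the limits at the two ends.

*Proof of (e).* By (b) and (c), exactly one of $c_\uparrow$ and $c_\downarrow$ exceeds $c$. Theorem 1 applies to perturbations in that direction. Small perturbations in the other direction decay, because the first comparison above excludes nonzero steady states in their range. The proof of Theorem 2(a) then applies without further change. ∎

## 5 Conclusions

We have replaced the numerical observation that finite size suppresses the absolute instability [1], and the exponential estimates of [5,6], by sharp laws. In the linearly convective regime, the threshold is reached when the linear wave packet arrives at the outlet with a larger tail than any steady outlet layer can carry. This gives the equivalents (8), for every monostable nonlinearity with $2\sqrt\mu\le c<c_*$. At $\epsilon=0$ the critical amplitude decreases as $L^{-1/2}$. For $\epsilon<0$ it approaches $R_-$ exponentially, at a rate set by the front invading the middle branch.

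The stabilization of the middle branch by the flow holds for all bounded perturbations once $c\ge c_N$. Linear theory gives the correct threshold only between $\epsilon=-15v^2/64$ and $\epsilon_1$. Outside this range, velocities between $c_{\rm lin}$ and $c_N$ leave the branch with an exponentially small basin of attraction.

The constant $K_*$ is characterized by (7) but is not given in closed form, and Theorem 2(c) determines only the exponential rate. Our proofs rely on the comparison principle, and we have not treated noise or complex coefficients.

## References

1. P. Colet, D. Walgraef, M. San Miguel, Eur. Phys. J. B **11**, 517 (1999); cond-mat/9901284.
2. P. Huerre, P. A. Monkewitz, Annu. Rev. Fluid Mech. **22**, 473 (1990).
3. J.-M. Chomaz, Phys. Rev. Lett. **69**, 1931 (1992).
4. A. Couairon, J.-M. Chomaz, Physica D **108**, 236 (1997).
5. J.-M. Chomaz, A. Couairon, *Against the wind*, Phys. Fluids **11**, 2977 (1999).
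6. B. Sandstede, A. Scheel, *Basin boundaries and bifurcations near convective instabilities: a case study*, J. Differential Equations **208**, 176 (2005).
7. D. Avitabile, M. Desroches, E. Knobloch, M. Krupa, Proc. R. Soc. A **473**, 20170018 (2017); arXiv:1511.09057.
8. M. Avery, C. Dedina, A. Smith, A. Scheel, *Instability in large bounded domains: branched versus unbranched resonances*, arXiv:2009.07904.
9. W. van Saarloos, Phys. Rev. A **39**, 6367 (1989).
10. T. I. Zelenyak, Differential Equations **4**, 17 (1968); H. Matano, J. Math. Kyoto Univ. **18**, 221 (1978).
11. K. P. Hadeler, F. Rothe, J. Math. Biol. **2**, 251 (1975).
12. D. G. Aronson, H. F. Weinberger, Adv. Math. **30**, 33 (1978).
13. R. D. Benguria, M. C. Depassier, *New exact fronts for the nonlinear diffusion equation with quintic nonlinearities*, patt-sol/9403003.
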